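\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Ei}{\mathrm{Ei}}

\title{\bf A short solution of a self-convolutive recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Martin and Kearney solved a three-parameter self-convolutive recurrence as a
moment integral together with a finite sum over the zeros of the confluent
hypergeometric function $U(a,b,z)$. We give a short proof of their theorem that
uses nothing about $U$ beyond its definition: it solves Kummer's equation and
behaves like $z^{-a}$ at infinity. The density is first found up to a constant
factor, which is then read off from the growth of the moments. No connection
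formula or complete asymptotic expansion is needed, and no parameter value has
to be reached by a limiting argument.
\end{abstract}

\section{Introduction}

For real $\alpha_1,\alpha_2,\alpha_3$, let $S(\alpha_1,\alpha_2,\alpha_3)$
denote the sequence $(u_n)_{n\ge1}$ generated by
\begin{equation}
u_1=1,\qquad
u_n=(\alpha_1n+\alpha_2)u_{n-1}+\alpha_3\sum_{j=1}^{n-1}u_ju_{n-j}.
\label{eq:rec}
\end{equation}
Martin and Kearney \cite{MK10} proved that, whenever $\alpha_1>0$ and
$\alpha_3\ne0$,
\begin{equation}
u_n=\int_0^\infty x^{n-1}\mu(x)\,dx-r^\circ\,0^{n-1}
-\frac{\alpha_1}{\alpha_3}\sum_j(-\zeta_j)^{n-1},
\label{eq:soln}
\end{equation}
where the density $\mu$ and the constant $r^\circ$ are explicit, and the
$\zeta_j$ are the finitely many zeros of a confluent hypergeometric function.
Our purpose is to give a simpler proof of this result, which is stated in full
as Theorem~\ref{thm:main} below.

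The family contains several well-known sequences. For instance,
\[
S(6,-8,1)=(1,5,60,1105,\ldots)
\]
governs the moments of the area under a Brownian excursion, and its integral
representation was found in \cite{KMM07}. The sequence
\[
S(1,-2,1)=(1,1,3,13,71,\ldots)
\]
counts indecomposable permutations \cite{Comtet72}, and others count Feynman
diagrams \cite{CLP78}. Related recurrences are treated in \cite{MK15}.

The proof in \cite{MK10} extracts $u_n$ by contour integration from a divergent
series, and draws on the theory of the function $U$ at each stage. It needs the
asymptotic expansion of $U$ to all orders, uniformly in the cut plane. To find
$\mu$ it uses the connection formula expressing $U$ through two Kummer functions
$M$, together with their Wronskian. That formula is singular when the parameter
$b$ is an integer, as it is for $S(1,-2,1)$. To find $r^\circ$ it examines the
behaviour of $U$ near the origin in four cases, with the help of Kummer's
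transformation.

All of this can be dispensed with. Cauchy's formula writes $U'/U$ as the
Stieltjes transform of a measure, and the differential equation fixes the
density of that measure up to one constant $K$. The moments satisfy
(\ref{eq:rec}) whatever $K$ may be. They also satisfy Newton's identities with
respect to an explicit sequence, and comparing rates of growth in those
identities evaluates $K$. So the large-$n$ behaviour of $u_n$, which is a
corollary in \cite{MK10}, does here the work of the connection formula.

The separate ideas have precedents. Integration round the cut, with the jump
expressed as a Wronskian, is as in \cite{MK10}. The Stieltjes representation of
$U'/U$ for $a>0$, $b<1$, where there are no extra terms, is due to Ismail and
Kelker \cite{IK79}; see also \cite[\S3]{BI13}. Hamana and Matsumoto \cite{HM16}
gave the version with zeros for the Macdonald functions, which correspond to
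$b=2a$, and expanded it at infinity. Recovering a Stokes constant such as $K$
from late coefficients is an established technique \cite{OO95}. The convolution
estimate that we use is the simplest instance of an argument of Comtet
\cite{Comtet72} and Bender \cite{Bender75}. Our contribution is to combine these
ideas into a proof of the whole theorem that requires no special-function
identity for $U$.

The proof occupies Section~\ref{sec:methods}. Section~\ref{sec:cases} works out
some examples, and Section~\ref{sec:conc} comments on the method. We write
$\N_0=\{0,1,2,\ldots\}$ and $(t)_n=t(t+1)\cdots(t+n-1)$, and take $0^0=1$.

\section{Methods}
\label{sec:methods}

Assume $\alpha_1>0$ and $\alpha_3\neq0$, and put
\begin{equation}
k=\frac1{\alpha_1},\qquad a=\frac{\alpha_3}{\alpha_1},\qquad
b=-1-\frac{\alpha_2}{\alpha_1},\qquad c=a-b+1.
\label{eq:par}
\end{equation}
Multiplying each $\alpha_i$ by $k$ multiplies $u_n$ by $k^{n-1}$ and leaves
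$a,b,c$ unchanged, so we take $\alpha_1=1$ until \S\ref{sec:soln}. Then
(\ref{eq:rec}) says that the numbers $au_{n+1}$ form the unique solution of
\begin{equation}
p_0=a,\qquad p_n=(n-b)p_{n-1}+\sum_{j=0}^{n-1}p_jp_{n-1-j}.
\label{eq:prec}
\end{equation}

By definition \cite[13.2.1, 13.2.6]{DLMF}, $U(z)=U(a,b,z)$ is the unique
solution of Kummer's equation
\begin{equation}
zU''+(b-z)U'-aU=0
\label{eq:kummer}
\end{equation}
such that $z^aU(z)\to1$ as $z\to\infty$ in $|\arg z|\le\frac32\pi-\delta$, for
each $\delta>0$. It is holomorphic on the Riemann surface of the logarithm, and
$U(\bar z)=\overline{U(z)}$ by uniqueness. We study
\[
f=-U'/U \qquad\text{on}\qquad \Omega=\{z\ne0:\ |\arg z|\le\pi\},
\]
the cut plane together with the two banks of the cut.

\subsection{The two singular points}

\begin{lem}\label{lem:ends}
In $\Omega$, $zf(z)\to a$ as $z\to\infty$, and $zf(z)$ has a finite limit
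$-\lambda$ as $z\to0$. Unless $U$ is a power of $z$ times a function holomorphic
at $0$, we have $\lambda=\min(0,1-b)$. The zeros of $U$ in $\Omega$ are simple
and finite in number.
\end{lem}

\begin{proof}
Cauchy's estimate for $z^aU-1$ on discs of radius $|z|/2$ gives $z(z^aU)'\to0$,
and this is the limit at infinity.

The origin is a regular singular point of (\ref{eq:kummer}) with exponents $0$
and $1-b$; call them $\sigma\ge\tau$. By Frobenius's theorem
\cite[\S2.7(i)]{DLMF} there is a basis of solutions
\[
y_1=z^\sigma g_1(z),\qquad y_2=z^\tau g_2(z)+\kappa y_1\log z,
\]
with $g_1,g_2$ holomorphic at $0$ and $g_1(0)=1$, where $g_2(0)\ne0$ if
$\sigma>\tau$ and $\kappa\ne0$ if $\sigma=\tau$. If $U$ is a multiple of $y_1$
then $zU'/U\to\sigma$. Otherwise the leading term of $U$ is a nonzero multiple
of $z^\tau$ or of $z^\tau\log z$, and $zU'/U\to\tau$.

It follows that the zeros in $\Omega$ stay away from $0$ and $\infty$, so there
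are finitely many. At a multiple zero we would have $U=U'=0$, which forces
$U\equiv0$.
\end{proof}

Let $\zeta_1,\zeta_2,\ldots$ be these zeros. A zero on one bank of the cut is
also a zero on the other, and we list it once.

\subsection{Solution as integral, up to a constant}

For $x>0$ put $U_\pm(x)=U(xe^{\pm\pi\I})$. These functions are complex
conjugates, and both solve $xy''+(b+x)y'+ay=0$. By Abel's formula for the
Wronskian there is therefore a real constant $K$ such that
\begin{equation}
U_+U_-'-U_+'U_-=2\pi\I K x^{-b}e^{-x}.
\label{eq:abel}
\end{equation}
If $K\ne0$ then $U_\pm$ never vanish, and we define
\[
\rho(x)=\frac{Kx^{-b}e^{-x}}{|U_+(x)|^2}.
\]
If $K=0$ we define $\rho=0$. Since $f(xe^{\pm\pi\I})=U_\pm'/U_\pm$, in either
case
\begin{equation}
f(xe^{-\pi\I})-f(xe^{\pi\I})=2\pi\I\rho(x).
\label{eq:jump}
\end{equation}
Also, since $z^aU\to1$,
\begin{equation}
\rho(x)=\big(K+o(1)\big)x^se^{-x}\quad(x\to\infty),
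\qquad\text{where } s=2a-b=a+c-1.
\label{eq:tail}
\end{equation}
Let $\nu$ be the signed measure on $\C$ consisting of the density $\rho$ on
$(0,\infty)$, a mass $-\lambda$ at $0$, and a mass $-1$ at each point
$-\zeta_j$.

\begin{lem}\label{lem:cauchy}
All moments of $\nu$ converge absolutely, and for $|\arg z|<\pi$,
$z\ne\zeta_j$,
\begin{equation}
f(z)=\int\frac{d\nu(x)}{z+x}.
\label{eq:stieltjes}
\end{equation}
\end{lem}

\begin{proof}
Take an annulus $\varepsilon<|t|<R$ containing $z$ and all the $\zeta_j$. If
$K\neq0$, slit it along the negative axis, where $f$ has no poles. If $K=0$,
leave it whole, since $f$ is then single-valued by (\ref{eq:jump}). The residue
of $f$ at each $\zeta_j$ is $-1$, so Cauchy's formula and (\ref{eq:jump}) give
\[
f(z)+\sum_j\frac1{z-\zeta_j}
=\int_\varepsilon^R\frac{\rho(x)\,dx}{z+x}
+\frac1{2\pi\I}\left(\int_{|t|=R}-\int_{|t|=\varepsilon}\right)
\frac{f(t)\,dt}{t-z},
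\]
both circles running from $\arg t=-\pi$ to $\arg t=\pi$. By
Lemma~\ref{lem:ends} the last term tends to $-\lambda/z$ as $R\to\infty$ and
$\varepsilon\to0$. Hence the integral of $\rho(x)/(z+x)$ converges, and
(\ref{eq:stieltjes}) holds. For $z>0$ that integrand has constant sign, so
$\rho$ is integrable near $0$. At infinity we have (\ref{eq:tail}).
\end{proof}

\subsection{Connection with the recurrence}

From now on put
\[
p_n=\int x^n\,d\nu(x),\qquad h_n=\frac{(a)_n(c)_n}{n!}.
\]

\begin{lem}\label{lem:moments}
The moments $p_n$ satisfy $(\ref{eq:prec})$, and also Newton's identities
\begin{equation}
nh_n=p_n+\sum_{j=1}^{n-1}p_jh_{n-j}\qquad(n\ge1).
\label{eq:newton}
\end{equation}
\end{lem}

\begin{proof}
For large positive $z$, regard $Y=z^aU$ and $H=zf$ as functions of $w=-1/z$,
with $Y(0)=1$ and $H(0)=a$. Let $D=w\,d/dw=-z\,d/dz$. Kummer's equation and the
definition of $f$ become
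\begin{equation}
DY=w(D+c)(D+a)Y,\qquad DY=(H-a)Y.
\label{eq:Y}
\end{equation}
Substituting the second equation into the first gives the Riccati equation
\begin{equation}
H-a=w\big(DH+(1-b)H+H^2\big).
\label{eq:H}
\end{equation}
By Lemma~\ref{lem:cauchy}, $H(w)=\int(1-wx)^{-1}\,d\nu(x)$. On a short interval
$-\eta<w\le0$ we have $|1-wx|\ge\frac12$ throughout the support of $\nu$, so we
may differentiate under the integral any number of times. Thus $H$ is smooth on
this interval, endpoint included, and its Taylor coefficients at $0$ are the
$p_n$. Then $Y$ is smooth too, because $Y^{-1}dY/dw=(H-a)/w$ is smooth by
(\ref{eq:H}).

Now compare Taylor coefficients. Equation (\ref{eq:H}) gives (\ref{eq:prec}).
The first equation in (\ref{eq:Y}) shows that the coefficients of $Y$ are the
$h_n$, and the second then gives (\ref{eq:newton}).
\end{proof}

\subsection{Asymptotics, and the value of the constant}

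\begin{lem}\label{lem:K}
We have $\displaystyle
K=\lim_{n\to\infty}\frac{p_n}{\Gamma(n+s+1)}=\frac1{\Gamma(a)\Gamma(c)}$.
\end{lem}

\begin{proof}
The point masses and any fixed bounded interval contribute at most
exponentially to $p_n$, so the first equality follows from (\ref{eq:tail}). Put
$\gamma_n=n!\,n^s\sim\Gamma(n+s+1)$. Gauss's limit
$(t)_n/(n!\,n^{t-1})\to1/\Gamma(t)$ holds for every real $t$, and so we have
both
\[
\frac{p_n}{\gamma_n}\to K
\qquad\text{and}\qquad
\frac{nh_n}{\gamma_n}\to\frac1{\Gamma(a)\Gamma(c)}.
\]
It remains to see that the sum in (\ref{eq:newton}) is $o(\gamma_n)$. By the
two limits, $|p_j|$ and $|h_j|$ are at most $C\gamma_j$ for some $C$ and all
$j\ge1$. Hence the modulus of the sum, divided by $C^2\gamma_n$, is at most
\[
\sum_{j=1}^{n-1}\frac{\gamma_j\gamma_{n-j}}{\gamma_n}
=\sum_{j=1}^{n-1}\left(\frac{j(n-j)}n\right)^{\!s}\binom nj^{-1}
\le2\sum_{1\le j\le n/2}(2j)^{|s|}\binom nj^{-1}.
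\]
Each term on the right tends to $0$ as $n\to\infty$, and
$\binom nj\ge(n/j)^j\ge2^j$. Dominated convergence finishes the proof.
\end{proof}

\subsection{The solution}
\label{sec:soln}

We now restore $k$. The generating function used in \cite{MK10} is, apart from
an immaterial additive constant,
\[
\phi(z)=\frac1a\,\frac{d}{dz}\log U(a,b,kz)=-\frac ka f(kz).
\]
The sequence is there called \emph{simply represented} if $\phi$ has only simple
poles in the cut plane and $r^\circ=\lim_{z\to0}z\phi(z)$ exists and is finite.
The following statement comprises Theorems 1 and 2 of \cite{MK10}, together
with the residues found in its Lemmas 1 and 2.

\begin{thm}\label{thm:main}
Let $\alpha_1>0$ and $\alpha_3\ne0$. Then $S(\alpha_1,\alpha_2,\alpha_3)$ is
simply represented. The poles of $\phi$ in $\Omega$ are the finitely many zeros
$\zeta_j$ of $U(a,b,kz)$, each with residue $\alpha_1/\alpha_3$, and
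$(\ref{eq:soln})$ holds for all $n\ge1$, with $\mu$ and $r^\circ$ as follows.
\begin{itemize}
\item[(i)] If neither $-a$ nor $-c$ lies in $\N_0$, then no $\zeta_j$ lies on
the cut, and
\begin{equation}
\mu(x)=\frac{k\,(kx)^{-b}e^{-kx}}
{\Gamma(a+1)\,\Gamma(a-b+1)\,|U(a,b,kxe^{\pi\I})|^2},
\qquad r^\circ=\frac{\min(0,1-b)}a.
\label{eq:mu}
\end{equation}
In particular $\mu$ is a constant multiple of a function that is positive for
all $x>0$.
\item[(ii)] Otherwise let $N$ be the least element of $\{-a,-c\}\cap\N_0$. Then
\[
U(a,b,z)=z^{-a}\sum_{n=0}^Nh_n(-z)^{-n},\qquad
\mu=0,\qquad r^\circ=-\frac{a+N}a,
\]
and any zero on the cut is counted once in $(\ref{eq:soln})$.
\end{itemize}
\end{thm}

\begin{proof}
The assertions about singularities are Lemma~\ref{lem:ends}, with
$r^\circ=\lambda/a$. By Lemma~\ref{lem:moments} and scaling,
$u_n=k^{1-n}p_{n-1}/a$. This is (\ref{eq:soln}) with $\mu(x)=k\rho(kx)/a$, and
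Lemma~\ref{lem:K} gives the constant in $\rho$.

In case (i), $K\ne0$. By (\ref{eq:abel}), $U_+$ and $U_-$ have no zeros and are
not proportional. So $U$ is not a power of $z$ times a function holomorphic at
$0$, and Lemma~\ref{lem:ends} gives $\lambda=\min(0,1-b)$.

In case (ii), $K=0$, and $h_N$ is the last nonzero $h_n$. The polynomial
$\sum h_nw^n$ solves the first equation in (\ref{eq:Y}) and equals $1$ at $w=0$.
It is therefore $z^aU$, by the uniqueness of $U$, and so $\lambda=-a-N$.
\end{proof}

In \cite{MK10} the zeros on the cut in case (ii) are recorded as
delta-functions in $\mu$, which gives the same formula. The expansion
$\phi(z)\sim\sum_{n\ge1}(-1)^nu_nz^{-n}$ in $|\arg z|\le\pi-\delta$ is now a
consequence of the proof: insert a finite geometric series for $1/(z+x)$ in
(\ref{eq:stieltjes}). Lemma~\ref{lem:K} also gives the asymptotic formula of
\cite[Theorem 3]{MK10}.

\begin{thm}\label{thm:asy}
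In case {\rm(i)} of Theorem~$\ref{thm:main}$,
\[
u_n\sim\frac{\Gamma(n+2a-b)}{\Gamma(a+1)\,\Gamma(a-b+1)\,k^{n-1}}
\qquad(n\to\infty).\qquad\Box
\]
\end{thm}

\section{Special cases}
\label{sec:cases}

Nothing in this section is needed for the proof above.

\subsection{Non-integer $b$}

For computation one may want the denominator in (\ref{eq:mu}) in terms of the
Kummer series $M={}_1F_1$. When $b\notin\Z$ we have
\cite[13.2.39, 13.2.42]{DLMF} the identities $M(a,b,-x)=e^{-x}M(b-a,b,x)$ and
\[
U(a,b,z)=\frac{\Gamma(1-b)}{\Gamma(c)}M(a,b,z)
+\frac{\Gamma(b-1)}{\Gamma(a)}z^{1-b}M(c,2-b,z).
\]
Taking real and imaginary parts at $z=xe^{\pi\I}$ gives
$|U_+|^2=U_R^2+U_I^2$, where
\begin{gather*}
U_R(x)=\frac{\Gamma(1-b)}{\Gamma(c)}e^{-x}M(b-a,b,x)-V(x)\cos\pi b,
\qquad U_I(x)=V(x)\sin\pi b,\\
V(x)=\frac{\Gamma(b-1)}{\Gamma(a)}e^{-x}x^{1-b}M(1-a,2-b,x).
\end{gather*}
This is the form in which $\mu$ is displayed in \cite{MK10}. The Brownian
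sequence $S(6,-8,1)$ is of this kind, with $k=a=\frac16$, $b=\frac13$ and
$c=\frac56$. Here $K=1/(2\pi)$, and Theorem~\ref{thm:asy} gives
$u_n\sim6^n(n-1)!/(2\pi)$.

\subsection{Indecomposable permutations, $S(1,-2,1)$}

Here $k=a=b=c=1$. The connection formula is singular, but (\ref{eq:mu}) applies
as it stands, with $r^\circ=0$. The function
\[
U(1,1,z)=\int_0^\infty\frac{e^{-t}}{z+t}\,dt
\]
is positive for $z>0$ and non-real for non-real $z$, so there are no $\zeta_j$.
Its boundary value is $U_+(x)=-e^{-x}(\Ei(x)+\pi\I)$, where $\Ei$ is the
exponential integral. We recover the formula of \cite{MK10},
\[
u_n=\int_0^\infty\frac{x^{n-2}e^x}{\Ei(x)^2+\pi^2}\,dx.
\]

\subsection{Terminating cases, $S(1,1,-1)$ and $S(1,-5,1)$}

For $S(1,1,-1)$ we have $a=-1$, $c=2$ and $U=z+2$. The only zero lies on the
cut, $r^\circ=0$, and (\ref{eq:soln}) reads $u_n=2^{n-1}$.

For $S(1,-5,1)$ we have $a=1$, $c=-2$ and $U=z^{-3}(z^2+2z+2)$. Now
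$r^\circ=-3$ and the zeros are $-1\pm\I$, so
\[
u_n=3\cdot0^{n-1}-(1+\I)^{n-1}-(1-\I)^{n-1}.
\]
This gives $1,-2,0,4,8,\ldots$, in agreement with (\ref{eq:rec}).

\section{Conclusions and Discussion}
\label{sec:conc}

The solution (\ref{eq:soln}) follows from the definition of $U$ by means of
general facts: Frobenius's theorem, Abel's formula, Cauchy's formula and
Gauss's limit for the Gamma function. We close with two remarks.

\subsubsection*{The role of $K$}

One constant accounts for all the exceptional behaviour. Its vanishing is what
removes the integral, what permits zeros on the cut, and what permits $U$ to
take the larger exponent at the origin. As Gauss's limit is valid for all real
arguments, a single calculation finds $K$ and decides when it vanishes. The
integer values of $b$ are no different from the others.

\subsubsection*{Counting the zeros}

The proof needs to know only that the $\zeta_j$ are finite in number. Deciding
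whether there are any is a separate question, which is answered for certain
ranges of the parameters in \cite[Lemma 3]{MK10} and which we have not
revisited. For given parameters, putting $n=1$ in (\ref{eq:soln}) shows that
their number is $a\big(\int_0^\infty\mu(x)\,dx-r^\circ-1\big)$.

\begin{thebibliography}{99}

\bibitem{BI13}
\'A.~Baricz and M.~E.~H. Ismail.
Tur\'an type inequalities for Tricomi confluent hypergeometric functions.
{\em Constr. Approx.}, 37:195--221, 2013. arXiv:1110.4699.

\bibitem{Bender75}
E.~A. Bender.
An asymptotic expansion for the coefficients of some formal power series.
{\em J. London Math. Soc.} (2), 9:451--458, 1975.

\bibitem{Comtet72}
L.~Comtet.
Sur les coefficients de l'inverse de la s\'erie formelle $\sum n!\,t^n$.
{\em C. R. Acad. Sci. Paris}, A275:569--572, 1972.

\bibitem{CLP78}
P.~Cvitanovi\'c, B.~Lautrup, and R.~B. Pearson.
Number and weights of Feynman diagrams.
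{\em Phys. Rev. D}, 18:1939--1949, 1978.

\bibitem{HM16}
Y.~Hamana and H.~Matsumoto.
Hitting times of Bessel processes, volume of Wiener sausages and zeros of
Macdonald functions. arXiv:1302.4526, 2013.

\bibitem{IK79}
M.~E.~H. Ismail and D.~H. Kelker.
Special functions, Stieltjes transforms and infinite divisibility.
{\em SIAM J. Math. Anal.}, 10:884--901, 1979.

\bibitem{KMM07}
M.~J. Kearney, S.~N. Majumdar, and R.~J. Martin.
The first-passage area for drifted Brownian motion and the moments of the Airy
distribution. {\em J. Phys. A: Math. Theor.}, 40:F863--F869, 2007.

\bibitem{MK10}
R.~J. Martin and M.~J. Kearney.
An exactly solvable self-convolutive recurrence.
{\em Aequationes Math.}, 80:291--318, 2010. arXiv:1103.4936.

\bibitem{MK15}
R.~J. Martin and M.~J. Kearney.
Integral representation of certain combinatorial recurrences.
{\em Combinatorica}, 35:309--315, 2015.

\bibitem{DLMF}
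{\em NIST Digital Library of Mathematical Functions}.
{\tt https://dlmf.nist.gov}.

\bibitem{OO95}
A.~B. Olde Daalhuis and F.~W.~J. Olver.
On the calculation of Stokes multipliers for linear differential equations of
the second order. {\em Methods Appl. Anal.}, 2:348--367, 1995.

\end{thebibliography}

\end{document}
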